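\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the density of critical diameters of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
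We prove that, for every $m\geq 3$, the diameters of the finite stationary subsets of the round $m$-sphere are dense in an interval. In particular, their accumulation points do not all come from spheres of lower dimension. This settles a problem of M\'emoli and Wang in these dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\bS^m\subset\bR^{m+1}$ is the unit sphere with its geodesic distance.

Critical values of the diameter arise in the study of Vietoris--Rips complexes and of neighbourhoods of the Kuratowski embedding \cite{Kat91,LMO24,MW26}. A finite set $P\subset\bS^m$ of diameter $\alpha\in(0,\pi)$ is \emph{stationary} if there are weights $w_{xy}=w_{yx}\geq0$, not all zero and supported on the pairs at distance $\alpha$, such that $\sum_y w_{xy}y\in\bR x$ for every $x\in P$. We write
\begin{itemize}
\item $\Sigma(m)$: the set of diameters of the stationary subsets of $\bS^m$;
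\item $\zeta_m:=\arccos(-\frac1{m+1})$: the diameter of the regular simplex in $\bS^m$.
\end{itemize}

For $m\geq1$, the set $\Sigma(m)$ is countable and its least element is $\zeta_m$; see \cite{MW26}. The elements of $\Sigma(1)$ are the numbers $2\pi k/(2k+1)$ with $k\geq1$. These are the scales in $(0,\pi)$ at which the Vietoris--Rips complex of the circle changes its homotopy type \cite{AA17}. On $\bS^2$, the polytopes of Lov\'asz \cite{Lov83} and the extremal sets of Katz \cite{Kat89} show that accumulation occurs below $\pi$, for instance at $2\pi/3$.

Our subject is the size of the set of accumulation points in higher dimensions.

\begin{definition}
Let $A\subset\bR$.
\begin{itemize}
\item[(1)] We write $A^{(1)}$ for the derived set of $A$, and $A^{(\nu+1)}:=(A^{(\nu)})^{(1)}$.
\item[(2)] We say that $A$ is \emph{dense in} an interval $I$ if $I$ has positive length and lies in the closure of $A$. In that case $I\subset A^{(\nu)}$ for every $\nu$.
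\end{itemize}
\end{definition}

M\'emoli and Wang use Lov\'asz's construction to build a hierarchy of iterated accumulation points, and they ask about the least point of $\Sigma(m)^{(\nu)}$ \cite[Question~5.13]{MW26}. They observe that the lower bound $\zeta_{m-\nu}$ would follow from the inclusions
\begin{equation}\label{inclusion}
\Sigma(m)^{(1)}\cap(0,\pi)\subset\Sigma(m-1),
\end{equation}
which they leave open \cite[Remark~5.14]{MW26}. These inclusions would also make the closure of each $\Sigma(m)$ countable. We prove the following.

\begin{theorem}\label{main}
Let $m\geq3$ and $0\leq k\leq m-3$. Then $\Sigma(m)$ is dense in an interval with right endpoint $\zeta_k$.
\end{theorem}

Both the inclusion and the lower bound therefore fail.

\begin{corollary}\label{cor}
Let $m\geq3$.
\begin{itemize}
\item[(1)] Uncountably many points of $\Sigma(m)^{(1)}$ belong to no $\Sigma(n)$. In particular, \eqref{inclusion} is false.
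\item[(2)] We have $\min\Sigma(m)^{(\nu)}<\zeta_{m-3}$ for every $\nu\geq1$. In particular, $\min\Sigma(m)^{(\nu)}<\zeta_{m-\nu}$ for $3\leq\nu\leq m$.
\end{itemize}
\end{corollary}

All of the work takes place on the three-sphere.

\begin{theorem}\label{three}
There is $\varepsilon_0>0$ such that $\Sigma(3)$ is dense in $[\pi-\varepsilon_0,\pi]$.
\end{theorem}

\noindent\textbf{Structure of the proof.}
Consider a self-stressed framework in $\bS^3$ whose lengths are multiples of $\varepsilon$. We cut its bars into pieces of length $\varepsilon$ and replace every second point by its antipode. If nearly parallel bars satisfy a separation condition, the result is a stationary set of diameter $\pi-\varepsilon$ (Lemma~\ref{subdivision}).

Our frameworks contain an arbitrarily long polygon that spirals away from a fixed planar graph at a geometric rate. The graph has two cycles, so the spiral can make a binary choice again and again. The growth of its height keeps different turns separated. One length of the framework is a function of the others and of these choices, and its values are dense in an interval (Proposition~\ref{prop}). This is an instance of the blender mechanism of Bonatti and D\'{\i}az \cite{BD96}. Positivity of the stress then allows us to solve for $\varepsilon$, which proves Theorem~\ref{three}. Theorem~\ref{main} follows by taking pyramids.

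\section{Framework construction}

\subsection{Preliminaries}

We use the language of tensegrity frameworks; see \cite{RW81}. Write $\bR^4=\bR^3\times\bR$. The last coordinate is the \emph{height}, vectors of height zero are \emph{planar}, and the \emph{mirror} is the reflection in $\bR^3$.

A \emph{framework} is a finite graph whose vertices (\emph{joints}) are nonzero vectors in $\bR^4$ and whose edges (\emph{bars}) join independent vectors. A \emph{stress} gives each bar $xy$ a real weight $w_{xy}$. The \emph{force} at $x$ is $f_x:=\sum_yw_{xy}y$, and $x$ is \emph{balanced} if $f_x\in\bR x$. A \emph{self-stress} balances every joint. Every stress satisfies
\begin{equation}\label{torque}
\sum_x x\wedge f_x=0.
\end{equation}

Bars will carry signs $\sigma=\pm1$. A stress is \emph{proper} if each weight is nonzero and has the sign of its bar. The two \emph{arcs} of a bar $xy$ are the shortest geodesic from $x/|x|$ to $\sigma y/|y|$ and its antipodal image. Their length $L_{xy}\in(0,\pi)$ is the \emph{length} of the bar.

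\begin{lemma}\label{work}
Let a framework move smoothly, the norm of each joint being constant. If at some moment it has a proper self-stress $w$, then at that moment
\[
\sum_{xy}|w_{xy}|\,|x|\,|y|\sin(L_{xy})\,\dot L_{xy}=0.
\]
\end{lemma}
\begin{proof}
The sum equals $-\sum_{xy}w_{xy}\frac{d}{dt}\ip xy=-\sum_x\ip{\dot x}{f_x}=0$.
\end{proof}

\begin{definition}
A \emph{model} is a framework $\Gamma$ with signs whose joints and arcs project to an embedded copy of its graph in $\bR\bP^3$. A framework $G$ is a \emph{$(\delta,C)$-cover} of $\Gamma$ if there is a graph homomorphism $G\to\Gamma$, called the \emph{type}, with the following properties. Each joint has the norm of its type and lies within $\delta$ of it. Each bar has the sign of its type. Moreover:
\begin{itemize}
\item[(S1)] if $xy$ and $\tilde x\tilde y$ are bars of the same type and sign $\sigma$, with $x,\tilde x$ of the same type, then $\sigma\ip x{\tilde y}\leq\sigma\ip xy=\sigma\ip{\tilde x}{\tilde y}$;
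\item[(S2)] if $xy$ is a bar and $\tilde x$ has the type of $x$, then $|\ip{\tilde x-x}y|\leq C|\tilde x-x|^2$.
\end{itemize}
\end{definition}

The constants in the next lemma do not depend on the number of joints of the cover.

\begin{lemma}\label{subdivision}
For every model $\Gamma$ and every $C$, there are $\delta,\varepsilon_1>0$ with the following property. Let $G$ be a $(\delta,C)$-cover of $\Gamma$ with at least one bar and a proper self-stress, and let $0<\varepsilon<\varepsilon_1$. Suppose that each bar has length $k\varepsilon$ for an integer $k$ such that $(-1)^k$ is its sign. Then $\pi-\varepsilon\in\Sigma(3)$.
\end{lemma}
\begin{proof}
After changing $C$ and the weights, we may assume that all joints are unit vectors. For a bar $xy$ of length $L=k\varepsilon$, divide the arc from $x$ to $\sigma y$ into equal pieces by points $p_0,\dots,p_k$. Call the points $(-1)^jp_j$ red and their antipodes blue. By the parity assumption, this colouring does not depend on the order of $x$ and $y$. Let $P$ be the set of red points.

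Consecutive red points are at distance $\pi-\varepsilon$. Give such a pair the weight $|w_{xy}|\sin L/\sin\varepsilon$. The points with $0<j<k$ are then balanced. The contribution of the bar to the force at $x$ is $-w_{xy}y$ modulo $\bR x$, so the joints are balanced as well. If points coincide, we add the weights. It remains to show that a red point $p$ and a blue point $q$ cannot satisfy $\dist(p,q)<\varepsilon$.

Let $z$ be the point at distance $t$ from $x$ on the arc from $x$ to $\sigma y$. If $\tilde x$ has the type of $x$, then
\[
\sin L\,\ip{x-\tilde x}z=\tfrac12\sin(L-t)|x-\tilde x|^2+\sigma\sin t\,\ip{x-\tilde x}y.
\]
By (S2), this is nonnegative for $t\leq r$, where $r>0$ depends only on $\Gamma$ and $C$. For such $t$, the joint $x$ is nearest to $z$ among the joints of its type.

Suppose that $\dist(p,q)<\varepsilon$. The arcs of $\Gamma$ form an embedded graph in $\bS^3$. If $\delta$ and $\varepsilon_1$ are small, one of two cases occurs.
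\begin{itemize}
\item The arcs through $p$ and $q$ lie over the same arc of $\Gamma$. Let $A$ be the set of their initial points. By (S1) and the triangle inequality, the distance from $A$ equals arc length along both arcs.
\item The two arcs lie over arcs of $\Gamma$ with a common endpoint, and $p,q$ are within $r$ of the corresponding ends. Let $A$ be the set of these ends. By the previous paragraph, the distance from $A$ again equals arc length at $p$ and at $q$.
\end{itemize}
In both cases the points of $A$ have the same colour. Hence $\dist(p,A)-\dist(q,A)$ is an odd multiple of $\varepsilon$, a contradiction.
\end{proof}

The following lemma is a form of the blender argument of \cite{BD96}. We include its proof.

\begin{lemma}\label{blender}
Let $\lambda_\pm>1$ and $\frac12<\kappa_\pm<1$, and put
\[
A_\pm(t,p,s):=\Bigl(\lambda_\pm t,\ \pm1+\kappa_\pm(p\mp1),\ \frac{\kappa_\pm}{\lambda_\pm}s\Bigr).
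\]
Fix a small $h>0$. Call a curve \emph{horizontal} if it is the graph of a $C^1$ map $[0,2]\to[-2,2]^2$, $t\mapsto(p,s)$, with derivative at most $h$. Let $F_\pm$ preserve $\{t=0\}$ and be sufficiently $C^1$-close to $A_\pm$ on a large ball. Let $\gamma$ be horizontal.
\begin{itemize}
\item[(1)] The curves $F_\pm(\gamma)\cap\{t\leq2\}$ are horizontal. By iteration, each finite word $\omega$ in the letters $\pm$ gives a horizontal curve $\gamma_\omega$.
\item[(2)] The $p$-coordinates of the curves $\gamma_\omega$ at $t=1$ are dense in $[-\frac12,\frac12]$.
\end{itemize}
\end{lemma}
\begin{proof}
The maps $A_\pm$ expand $t$, contract $(p,s)$, and send $[-2,2]^2$ into its interior. This gives (1). Measure the distance from a point to a horizontal curve at fixed $t$. For points of $[0,2]\times[-2,2]^2$ whose image lies in this box, $F_\pm$ contracts that distance by a uniform factor less than $1$.

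We take $h\leq\frac14$ with $(1+2h)/\kappa_\pm<2-2h$, and put $K:=[-1+2h,1-2h]$. Call a curve \emph{vertical} if it is the graph of a $C^1$ map $[-2,2]\to[0,2]\times K$, $s\mapsto(t,p)$, with derivative at most $h$. On a vertical curve $\ell$, the coordinate $p$ stays in $[-2h,1-2h]$ or in $[-1+2h,2h]$. The maps $A_+^{-1}$ and $A_-^{-1}$, respectively, send these intervals into the interior of $K$. They also contract $t$ and expand $s$ faster than $p$. Hence $F_+^{-1}(\ell)$ or $F_-^{-1}(\ell)$ contains a vertical curve.

Start from $\ell_0=\{t=1,\ p=p_*\}$ with $|p_*|\leq\frac12$. We obtain vertical curves $\ell_n$ and letters $\omega_n$ with $F_{\omega_n}(\ell_n)\subset\ell_{n-1}$. Apply $F_{\omega_n},\dots,F_{\omega_1}$ in this order to $\gamma$ and to a point of $\ell_n$. The resulting curve passes exponentially close to $\ell_0$, which proves (2).
\end{proof}

Finally, set
\[
\cR:=\{(r,r')\in[0,1)^2\mid 1+rr'>2\max(r,r')\}.
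\]
This set is open in $[0,1)^2$ and contains the diagonal. Pairs will be multiplied and divided coordinatewise.

\begin{lemma}\label{semigroup}
All finite products of elements of a compact subset of $\cR$ lie in one compact subset of $\cR$.
\end{lemma}
\begin{proof}
The defining conditions are $r(1-r')<1-r$ and $r'(1-r)<1-r'$. For two elements of $\cR$,
\[
r_1r_2(1-r_1'r_2')\leq r_1r_2(2-r_1'-r_2')\leq r_2(1-r_1)+r_1(1-r_2)<1-r_1r_2.
\]
So $\cR$ is closed under multiplication. Long products are uniformly close to $(0,0)\in\cR$.
\end{proof}

\subsection{Construction of a planar configuration}

A \emph{configuration} consists of nine planar vectors $a,b,c,d,o_a,o_b,o_c,o_d,o$. It has eleven bars, all of sign $+1$:
\begin{itemize}
\item the directed \emph{edges} $ca$, $ab$, $ad$, $db$, $bc$;
\item the \emph{legs} $vo_v$, for $v\in\{a,b,c,d\}$;
\item the \emph{exit bars} $co$ and $co_a$.
\end{itemize}
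\emph{Turn $0$} is the closed path $cabc$, and \emph{turn $1$} is the closed path $cadbc$.

Let $q=e^\eta$ with $\eta\geq0$ small. The \emph{reference configuration} is
\begin{gather*}
a=(-1,1,1),\quad b=(1,1,1),\quad c=(0,-2,1),\quad d=(0,2,1),\quad o=(-1,2,-1),\\
o_v=(q+q^{-1}+1)v-(a+b+c)\quad\text{for }v\in\{a,b,c\},\\
o_d=\frac{q+\frac54\chi q^2}{\theta_d}\,d-a-\frac54b,
\end{gather*}
where
\[
\theta_d:=\frac{2q+2q^2-1}3,\qquad\chi:=\frac{2q+2q^2-1}{2q+2q^2-q^3}.
\]
For $\eta=0$, use the affine chart in which the third coordinate is $1$. The legs of $a,b,c,d$ are rays with directions $(-1,1)$, $(1,1)$, $(0,-1)$, $(-1,9)$. The bar $co_a$ is a ray parallel to the leg of $a$. The bar $co$ runs horizontally to the left, passes through infinity, and ends at $(1,-2)$.

\begin{center}
\begin{tikzpicture}[scale=0.62,>=Stealth]
\coordinate (a) at (-1,1); \coordinate (b) at (1,1);
\coordinate (c) at (0,-2); \coordinate (d) at (0,2);
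\draw[->,thick] (c)--(a); \draw[->,thick] (a)--(b); \draw[->,thick] (b)--(c);
\draw[->,thick] (a)--(d); \draw[->,thick] (d)--(b);
\draw[blue] (a)--(-3,3) node[left]{$o_a$};
\draw[blue] (b)--(3,3) node[right]{$o_b$};
\draw[blue] (c)--(0,-3.2) node[below]{$o_c$};
\draw[blue] (d)--(-0.15,3.35) node[above]{$o_d$};
\draw[dashed] (c)--(-4,2) node[left]{$o_a$};
\draw[dashed] (c)--(-4,-2); \draw[dashed] (1,-2)--(4,-2);
\fill (1,-2) circle (2pt) node[below]{$o$};
\node[left] at (a){$a$}; \node[right] at (b){$b$};
\node[below left] at (c){$c$}; \node[above right] at (d){$d$};
\end{tikzpicture}
\end{center}

This is a model, and $o_a,o_c,o$ form a basis of $\bR^3$. For each directed path $v_-vv_+$ of two edges, both triples $v_\pm,v,o_v$ are bases, and there is a relation
\begin{equation}\label{relation}
v_-+\rho\,v_++\gamma\,o_v=\mu\,v\qquad\text{with }\rho,\gamma>0.
\end{equation}
Indeed, $(\rho,\gamma)$ is $(1,1)$ for $bca$, $cab$, $abc$; it is $(1,\frac23)$ for $cad$, $dbc$; and it is $(\frac54,1)$ for $adb$. These properties are open, and we only consider configurations that have them. Let $R_j$ be the product of the numbers $\rho$ around turn $j$. For the reference configuration, $R_0=1$, and $R_1\to\frac54$ as $\eta\to0$.

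An edge $vv_+$ defines a linear \emph{transfer map} $o_v^\perp\to o_{v_+}^\perp$, with orthogonal complements taken in $\bR^3$. It sends $\phi$ to the vector that has the same inner products with $v$ and $v_+$. Along a path $v_0v_1\cdots$ we obtain vectors $\phi_k$. The numbers $\theta_k=\ip{\phi_k}{v_k}$ satisfy $\theta_{k-1}+\rho\theta_{k+1}=\mu\theta_k$.

Identify $o_c^\perp$ with $\bR^2$ by $\phi\mapsto(\ip\phi b,\ip\phi c)$. Turn $j$ gives a linear map $T_j$ of this plane, and the recurrence shows that
\[
\det T_j=1/R_j.
\]
For an edge $e\neq bc$, let $E_e\phi$ be the pair of numbers $\theta_k$ at the ends of $e$ in a turn that starts with $\phi$ and uses $e$. Put $E_{bc}\phi:=(\ip\phi b,\ip\phi c)$ and $\phi_{\rm in}:=(-1,0)$.

\emph{Block $+$} is turn $1$, and \emph{block $-$} is turn $0$ followed by turn $1$. Their maps are $T_+:=T_1$ and $T_-:=T_1T_0$.

\begin{lemma}\label{linear}
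Fix a small $\eta>0$. For the reference configuration, $T_\pm$ have a common eigenvector $\phi_*$ with eigenvalues $\lambda_\pm>1$, and $\kappa_\pm:=\det T_\pm/\lambda_\pm^2\in(\frac12,1)$. There are a narrow closed cone $J$ around $\phi_*$, with the origin removed, and an integer $N_0$ such that all nearby configurations have the following properties.
\begin{itemize}
\item[(1)] $R_1>1$, $R_0R_1>1$, and $T_j(J)\subset\operatorname{int}J$ for $j=0,1$.
\item[(2)] For $\phi\in J$, every edge $e$ and $j=0,1$, the pair $E_e\phi$ is positive and $E_e\phi/E_eT_j\phi\in\cR$.
\item[(3)] For $\phi\in J$, we have $\ip\phi o<0$, and $\frac{\ip\phi b}{\ip\phi c}c-b$ has positive coordinates in the basis $o_a,o_c,o$.
\item[(4)] $T_0^{N_0}\phi_{\rm in}\in\operatorname{int}J$. Along these $N_0$ turns, $\theta_k>0$ for $k\geq1$. Moreover, $E_eT_0^n\phi_{\rm in}/E_eT_0^{n+1}\phi_{\rm in}\in\cR$ for $e\in\{ca,ab,bc\}$ and $0\leq n<N_0$, provided that $(e,n)\neq(bc,0)$.
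\end{itemize}
\end{lemma}
\begin{proof}
Conditions (1)--(4) are open, so it is enough to treat the reference configuration. Take $\phi_*=(q^{-1},1)$. Along turn $0$, the numbers $\theta_k$ are $1,q,q^2,q^3$. Since $d=\frac13(2a+2b-c)$, along turn $1$ they are $1,q,\theta_d,\chi q^2,\chi q^3$. Thus
\[
T_0\phi_*=q^3\phi_*,\qquad T_1\phi_*=\chi q^3\phi_*,\qquad\chi>1.
\]
It follows that $\lambda_\pm>1$ and that $\kappa_\pm\to\frac45$ as $\eta\to0$. The ray of $\phi_*$ is attracting for both $T_j$. At $\phi_*$, the quotients in (2) lie on the diagonal of $\cR$. This gives (1) and (2) for a narrow cone $J$.

For (3), write $q^{-1}c-b=\beta_ao_a+\beta_co_c+\beta o$. At $\eta=0$ we have $(\beta_a,\beta_c)=(\frac13,\frac23)$ and $\ip{\phi_*}o=-1$. Pairing with $\phi_*$ gives
\[
\beta\ip{\phi_*}o=-\beta_a\ip{\phi_*}{o_a}=-\beta_a(q^2-q^{-1}).
\]
So all three coordinates are positive for small $\eta>0$. Now shrink $J$.

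For (4), we have $\theta_k=\sinh(k\eta)/\sinh\eta$, so the rays of $T_0^n\phi_{\rm in}$ tend to that of $\phi_*$. Furthermore,
\begin{multline*}
\sinh^2\!\eta\,\bigl(\theta_k\theta_{k+1}+\theta_{k+3}\theta_{k+4}-2\max(\theta_k\theta_{k+4},\theta_{k+1}\theta_{k+3})\bigr)\\
=\cosh((2k+4)\eta)\,(\cosh3\eta-1)+\cosh2\eta-\cosh\eta>0.
\end{multline*}
Hence $(\theta_k/\theta_{k+3},\theta_{k+1}/\theta_{k+4})\in\cR$ for all $k\geq0$.
\end{proof}

\subsection{Construction of a series of spirals}

For $\phi\in\bR^3$, let $H_\phi:=\{(z,\ip\phi z)\mid z\in\bR^3\}$. A \emph{state} at $v\in\{a,b,c,d\}$ is a pair $(x,\phi)$ near $(v,0)$ such that
\[
\phi\in o_v^\perp,\qquad x\in H_\phi,\qquad|x|=|v|,\qquad\ip x{o_v}=\ip v{o_v}.
\]
Write $x=(v+\xi,\theta)$. Let $n_v\in\bR^3$ be a unit vector orthogonal to $v$ and $o_v$, and put $u:=\ip{\xi+\frac12\ip\phi v\phi}{n_v}$. By the implicit function theorem, $(u,\phi)$ are analytic coordinates on the set of states. Pairing with $v$, $o_v$ and $n_v$ shows that
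\begin{equation}\label{position}
\xi=-\tfrac12\ip\phi v\,\phi+u\,n_v+O(u^2+|\phi|^4).
\end{equation}

An edge $vv_+$ takes a state $(x,\phi)$ at $v$ to a state $(x_+,\phi_+)$ at $v_+$ as follows. The point $x_+\in H_\phi$ is the solution near $v_+$ of
\begin{equation}\label{step}
|x_+|=|v_+|,\qquad\ip{x_+}{o_{v_+}}=\ip{v_+}{o_{v_+}},\qquad\ip x{x_+}=\ip v{v_+}.
\end{equation}
The vector $\phi_+$ is defined by $H_{\phi_+}=\operatorname{span}(x,x_+,o_{v_+})$. Since $v,v_+,o_{v_+}$ form a basis, this map is well defined and analytic, also in the configuration.

\begin{lemma}\label{expansion}
Each edge acts on states by
\[
u_+=Du+O(u^2+|\phi|^4),\qquad\phi_+=\bigl(T+O(|u|+|\phi|^2)\bigr)\phi,
\]
where $T$ is the transfer map and $D$ is a constant. The same formulas hold for turn $j$, with $T=T_j$ and $D=\det T_j$.
\end{lemma}
\begin{proof}
By \eqref{step}, $\xi_+=O(|u|+|\phi|^2)$, which gives the second formula. Up to an error $O(u^2+|\phi|^4)$, the last equation of \eqref{step} reads
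\[
\ip\xi{v_+}+\ip v{\xi_+}+\ip\phi v\ip\phi{v_+}=0.
\]
Insert \eqref{position} for $\xi$ and $\xi_+$. The terms quadratic in $\phi$ cancel, and we get $D=-\ip{n_v}{v_+}/\ip{n_{v_+}}v$. By \eqref{relation}, $-\ip{n_v}{v_+}/\ip{n_v}{v_-}=1/\rho$. So the product of the constants $D$ around turn $j$ is $1/R_j$.
\end{proof}

A \emph{spiral} is a sequence of states $(x_k,\phi_k)_{0\leq k\leq N}$ obtained in this way along a succession of turns $v_0\cdots v_N$, where $x_0=c$ and $\phi_0$ is a positive multiple of $\phi_{\rm in}$.

\begin{lemma}\label{spirals}
There are a configuration $\mathbf c_0$ with $R_0<1$ that satisfies Lemma~\ref{linear}(1)--(4), an integer $N_1$ and an interval $I_0$ with the following property. Take a configuration close to $\mathbf c_0$ and a small $\tau>0$. Then for every finite word $\omega$ in $\pm$ there is a spiral consisting of $N_0$ turns $0$, then $N_1$ turns $1$, then the blocks of $\omega$, such that
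\begin{itemize}
\item[(1)] $|\phi_k|=O(\tau)$ and $u_k=O(|\phi_k|^3)$ for all $k$;
\item[(2)] $\ip{x_N-c}o=\tau^2$;
\item[(3)] as $\omega$ varies, the numbers $\tau^{-2}\ip{x_N-c}{o_a}$ are dense in $I_0$.
\end{itemize}
The spiral depends smoothly on the configuration and on $\tau$. The implied constants are independent of the configuration, of $\tau$ and of $\omega$.
\end{lemma}
\begin{proof}
Add a small positive multiple of $b$ to $o_a$ in the reference configuration. Then $R_0<1$. If $T_0$ and $T_1$ still have the same attracting ray, add a small multiple of $d$ to $o_d$. This leaves $T_0$ unchanged. In turn $1$ it changes the number $\theta_k$ at $b$ but not at $d$, so $T_1$ no longer fixes that ray. Thus there are arbitrarily small perturbations with $R_0<1$ for which $T_+$ and $T_-$ have distinct attracting rays.

We next choose coordinates for the states at $c$ with $\phi\in J$. Write $\phi=r\psi$ with $\ip\psi c=1$, and $u=r^3s$. By \eqref{position}, $\xi=-\frac12r^2(\psi+O(r))$. Define $\hat t$, with the sign of $r$, and $\hat p$ by
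\[
\ip{x-c}o=\hat t^{\,2},\qquad\ip{x-c}{o_a}=\hat t^{\,2}\hat p.
\]
Recall that $\ip\psi o<0$ and that $o_a,o_c,o$ form a basis. Hence $(\hat t,\hat p,s)$ is an analytic change of the coordinates $(r,\psi,s)$ near $r=0$. On $r=0$, the function $\hat p=\ip\psi{o_a}/\ip\psi o$ is a projective coordinate on rays. By Lemma~\ref{expansion}, each block is an analytic map
\[
(\hat t,\hat p,s)\longmapsto\bigl(\hat t\,(\Lambda_\pm(\hat p)+O(\hat t)),\ M_\pm(\hat p)+O(\hat t),\ B_\pm(\hat p)s+O(\hat t)\bigr).
\]
Here $M_\pm$ is the action of $T_\pm$ on rays. At its attracting fixed point, with eigenvalue $\lambda$, we have $\Lambda_\pm=\lambda$, $M_\pm'=\det T_\pm/\lambda^2$ and $B_\pm=\det T_\pm/\lambda^3$.

For a perturbed configuration, write the two fixed points as $\bar p\pm\Delta$, where $\Delta\neq0$. Put $t:=\hat t/\tau$ and $p:=(\hat p-\bar p)/\Delta$. Let first $\tau$ and then the perturbation tend to zero. Then $\Delta\to0$, and in the coordinates $(t,p,s)$ the block maps converge to the maps $A_\pm$ of Lemma~\ref{blender}, in $C^1$ on compact sets. We may therefore fix a perturbed configuration $\mathbf c_0$, and with it $\bar p$ and $\Delta$, so that Lemma~\ref{blender} applies for all small $\tau$ and all configurations close to $\mathbf c_0$.

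Choose $N_1$ so that the ray of $T_1^{N_1}T_0^{N_0}\phi_{\rm in}$ has $p\in(0,2)$. The states $(c,z\phi_{\rm in})$ have $u=0$. After the first $N_0+N_1$ turns they have $u=O(z^4)$ and $\phi=zT_1^{N_1}T_0^{N_0}\phi_{\rm in}+O(z^3)$. They therefore form an analytic curve that crosses $\hat t=0$ transversally at a point with $s=0$. For small $\tau$, its part with $0\leq t\leq2$ is a horizontal curve $\gamma$.

Take the spiral that ends at the point of $\gamma_\omega$ with $t=1$. It depends smoothly on the parameters, and (2) holds. Lemma~\ref{blender}(2) gives (3). Statement (1) holds between blocks because $0<t\leq2$ and $|s|\leq2$ there. It holds at the remaining steps by Lemma~\ref{expansion}.
\end{proof}

\section{Proof of the main results}

Theorem~\ref{three} will follow from Lemma~\ref{subdivision} and the next proposition.

\begin{proposition}\label{prop}
There are a mirror-symmetric model $\Gamma$, a planar bar $e_*$ of $\Gamma$ and a constant $C$ with the following property. Let $\mathcal E$ be the set of mirror orbits of the other bars of $\Gamma$. For every $\delta>0$, there are a nonempty open set $U\subset\bR^{\mathcal E}$, an open interval $I$, and smooth families of frameworks $G_\omega(L)$, $L\in U$, indexed by words $\omega$, such that
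\begin{itemize}
\item[(1)] $G_\omega(L)$ is a $(\delta,C)$-cover of $\Gamma$ with a proper self-stress, and every type of bar occurs;
\item[(2)] its bars with type in $e\in\mathcal E$ have length $L_e$;
\item[(3)] if $\ell_\omega(L)$ is the length of its bars of type $e_*$, then for each $L\in U$ the numbers $\ell_\omega(L)$ are dense in $I$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}

Take a spiral from Lemma~\ref{spirals}, and give $x_k$ the type $v_k$. Its \emph{bars} are $x_{k-1}x_k$ and $x_ko_{v_k}$ for $1\leq k\leq n$, where $n=N$, together with $x_No$ and $x_No_a$. All of them have sign $+1$. In this subsection $\theta_k$ denotes the height of $x_k$. All constants are uniform in $\omega$, in small $\tau$, and in configurations close to $\mathbf c_0$.

\begin{lemma}\label{separation}
The edges and legs of the configuration, the spiral and its mirror image together satisfy {\rm(S1)} and {\rm(S2)}, with a uniform constant $C$.
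\end{lemma}
\begin{proof}
Let $\psi_n$ be the vector $\phi_k$ after $n$ turns. By Lemma~\ref{expansion}, $\psi_{n+1}=(T_j+O(\tau^2))\psi_n$. By Lemma~\ref{linear}, $\psi_n\in J$ for $n\geq N_0$, and the quotients $E_e\psi_n/E_e\psi_{n+1}$ covered by parts (2) and (4) of that lemma lie in a fixed compact subset of $\cR$.

A bar $x_kx_{k+1}$ of type $e$ has heights $E_e\psi_n+O(|\psi_n|^3)$, with different $n$ for different bars. It follows that $\theta_k$ is positive and comparable to $|\phi_k|$ for $k\geq1$, and that $\theta_k=O(\theta_l)$ when $l\geq1$ and $k\leq l+1$. By Lemma~\ref{semigroup}, there is a compact set $\cR_1\subset\cR$ such that
\begin{equation}\label{ratios}
(\theta_k/\theta_l,\ \theta_{k+1}/\theta_{l+1})\in\cR_1
\end{equation}
whenever $k<l$ and $x_kx_{k+1}$, $x_lx_{l+1}$ have the same type.

Bars of the same type have the same length by \eqref{step}. For legs and exit bars, (S1) holds with equality. Let $xy$ and $\tilde x\tilde y$ be distinct bars whose type is an edge $vv'$. Denote their heights by $(\theta,\theta')$ and $(\tilde\theta,\tilde\theta')$, and the largest of their absolute values by $M$. If $x=\tilde x$, there is nothing to prove. Otherwise, \eqref{position} gives
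\[
\ip v{v'}-\ip x{\tilde y}=\tfrac12\theta\theta'+\tfrac12\tilde\theta\tilde\theta'-\theta\tilde\theta'+O(M^3).
\]
Both $\theta\theta'$ and $\tilde\theta\tilde\theta'$ are nonnegative, and one of them is comparable to $M^2$. If the two bars lie on the same spiral, \eqref{ratios} bounds the quadratic term below by a fixed positive multiple of $M^2$. If they do not, then $\theta\tilde\theta'\leq0$ and the same bound holds. This proves (S1) for small $\tau$.

Now let $x\neq\tilde x$ have the same type, and let $M$ be the larger of their absolute heights. By \eqref{ratios}, $M=O(|x-\tilde x|)$. The planar part of $x-\tilde x$ is $O(M^2)$, and every neighbour $y$ of $x$ has height $O(M)$. So $\ip{\tilde x-x}y=O(M^2)$, which proves (S2).
\end{proof}

A \emph{load} is a family of planar vectors $f_x$ at the planar joints with $\sum x\wedge f_x=0$. A stress \emph{resolves} the load if it balances every joint once the vectors $f_x$ are added to its forces. For $W>0$, let $\cF_W$ be the compact set of loads on $\mathbf c_0$ of the form
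\[
f_c=\beta a,\qquad f_{o_a}=\beta_aa+\beta'c,\qquad f_o=\beta''c,\qquad f_{o_v}=\beta_vv\quad(v=b,c,d).
\]
Here all other $f_x$ vanish, all coefficients lie in $[0,W]$, and $\beta',\beta''\geq1/W$.

\begin{lemma}\label{stress}
The bars of the spiral and of its mirror image carry positive weights that balance all their non-planar joints. The forces at the planar joints form a load. For a suitable constant $W$, the distance from this load to $\cF_W$ tends to zero, uniformly in $\omega$, as $\tau\to0$ and the configuration tends to $\mathbf c_0$.
\end{lemma}
\begin{proof}
For $0<k<N$, the vectors $x_{k-1},x_k,x_{k+1},o_{v_k}$ lie in $H_{\phi_k}$. They therefore satisfy a linear relation whose coefficients differ from those of \eqref{relation} by $O(\tau)$. Give $x_{N-1}x_N$ the weight $1$. These relations then determine positive weights that balance $x_{N-1},\dots,x_1$. Since $R_1>1$ and $R_0R_1>1$, the weights decrease geometrically as we go backwards through the blocks. So their sum is bounded.

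The vector $(\theta_{N-1}/\theta_N)x_N-x_{N-1}$ is planar. By Lemma~\ref{linear}(3), its coordinates in the basis $o_a,o_c,o$ lie in a fixed compact subset of $(0,\infty)$. Taking them as the last three weights balances $x_N$.

Use the same weights on the mirror image. The remaining forces are planar, and they form a load by \eqref{torque}. The last claim follows from $x_k=v_k+O(\tau)$.
\end{proof}

We now build one framework that resolves all these loads with fixed signs. Its core is a complete bipartite framework, whose stresses are governed by quadrics as in \cite{BR80}. In the next lemma, all frameworks and stresses are mirror-symmetric, and deformations keep the norms fixed and the planar joints planar.

\begin{lemma}\label{base}
There is a framework $B$ with signs that contains $\mathbf c_0$ with its edges and legs, has no other bar at $a,b,c,d$, and has the following properties.
\begin{itemize}
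\item[(1)] $B$ and the two exit bars together form a model.
\item[(2)] The map from deformations of $B$ to the lengths of the mirror orbits of bars is a submersion at $B$.
\item[(3)] On a small deformation of $B$, every load close to $\cF_W$ is resolved by a proper stress.
\end{itemize}
\end{lemma}
\begin{proof}
Consider first the stresses on the edges and legs that balance $a,b,c,d$. Such a stress is determined by its weights on $ab$ and $ad$. It is obtained by starting with weights $m_0$ and $m_1$ on $ca$, propagating $m_j$ around turn $j$ by \eqref{relation}, and adding. The joint $c$ can be balanced exactly when $m_0+m_1=R_0m_0+R_1m_1$. Since $R_0<1<R_1$, these stresses form a line, spanned by a stress $w^0$ with nine positive weights.

Choose general vectors $z_1,z_2\in\bR^3$, and put $z_3:=a+\iota c$ with $\iota\geq0$ small. Add the joints $z_k^\pm:=(z_k,\pm1)$ and six general planar joints $g_1,\dots,g_6$. Join
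\begin{itemize}
\item $o_a$ to $z_3^\pm$;
\item each of $o_b,o_c,o_d,o$ to $z_1^\pm$ and $z_2^\pm$;
\item each $g_j$ to all $z_k^\pm$.
\end{itemize}
Call this framework $B_\iota$. It has $9+1+8+18=36$ orbits of bars. For a stress and a planar joint $x$, let $Z_x:=2\sum_kw_{xz_k^+}z_k$ be the force of the new bars. Since $z_1,z_2,z_3$ form a basis, the joints $z_k^\pm$ are balanced exactly when
\begin{equation}\label{tensor}
\sum_xZ_x\otimes x=0.
\end{equation}

A self-stress that vanishes on the edges and legs is zero. Indeed, balance at $o_a,o_b,o_c,o_d,o$ makes it vanish on the bars at these joints. Balance at $g_j$ gives $Z_{g_j}=\mu_jg_j$. The tensors $g_j\otimes g_j$ form a basis of the symmetric tensors, so \eqref{tensor} gives $\mu_j=0$.

For $\iota=0$, we claim that $w^0$ extends to a self-stress $\hat w$ that vanishes only on the bars at $o$. Take $Z_{o_a}=-w^0_{ao_a}a$ and $Z_o=0$. Balance at $o_b,o_c,o_d$ determines the new weights there, and they are nonzero because $z_1,z_2$ are general. The tensor $S:=\sum_vZ_{o_v}\otimes o_v$ is symmetric by \eqref{torque}. It is nonzero, since exactly one of the vectors $Z_{o_v}$ lies outside $\operatorname{span}(z_1,z_2)$. For general $g_j$, we can write $-S=\sum\mu_jg_j\otimes g_j$ with all $\mu_j\neq0$, and each $g_j$ has nonzero coordinates in the basis $z_1,z_2,z_3$. Setting $Z_{g_j}=\mu_jg_j$ proves the claim. The self-stresses of $B_0$ are thus the multiples of $\hat w$.

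For $\iota>0$, balance at $o_a$ forces the weight of $ao_a$ to vanish, since $a,c,o_a$ form a basis. So $B_\iota$ has no nonzero self-stress, and the differentials of the $36$ lengths are independent. This is (2). The space of deformations has dimension $15\cdot2+3\cdot3=39$, so the common kernel of these differentials consists of the infinitesimal rotations of $\bR^3$. Every load annihilates these rotations. It is therefore resolved by a unique stress, which depends continuously on the load and on the deformation.

Let $w$ resolve a load in $\cF_W$. Balance at $o_a$ gives
\[
w_{ao_a}=\beta'/\iota-\beta_a.
\]
Write $w=K\hat w+w^\perp$ with $w^\perp$ orthogonal to $\hat w$. The linear balance equations of $B_0$ have kernel $\bR\hat w$, and those of $B_\iota$ differ from them by $O(\iota)$. Hence $w^\perp=O(1+\iota|K|)$. It follows that $K\to+\infty$ and $w/K\to\hat w$ as $\iota\to0$, uniformly on $\cF_W$. The weights at $o$ are fixed nonzero multiples of $\beta''$, by balance at $o$. Thus, for small $\iota>0$, all weights of $w$ are nonzero and their signs do not depend on the load. Give the bars these signs; the edges and legs receive the sign $+1$. Compactness of $\cF_W$ now gives (3).

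For (1), consider the full projective lines of the new bars. Each meets the projective plane of $\bR^3$ only at its planar joint. The line through two distinct non-planar joints $z,\tilde z$ meets that plane at one of the points $z_k$ or $z_k\pm z_l$. If $xz$ and $\tilde x\tilde z$ are bars, this point lies outside $\operatorname{span}(x,\tilde x)$. For $z_3$ this holds because $x,\tilde x\in\{o_a,g_1,\dots,g_6\}$ and the $g_j$ are general. For the other points it holds because $z_1,z_2$ are general. So the new lines meet only at common joints. The $g_j$ also avoid the planar bars. We take $B:=B_\iota$ for a small $\iota>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\Gamma$ be the model of Lemma~\ref{base}(1), let $e_*:=co_a$, and take $C$ from Lemma~\ref{separation}. By Lemma~\ref{base}(2), there is a smooth family of deformations of $B$ parametrized by its $36$ lengths. To such a deformation, attach the spiral given by $\tau$ and $\omega$, and its mirror image.

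If the deformation and $\tau$ are small, the result is a $(\delta,C)$-cover of $\Gamma$ for every $\omega$. This follows from Lemma~\ref{separation}, since (S1) and (S2) are trivial for the bars added in Lemma~\ref{base}. Lemmas~\ref{stress} and \ref{base}(3) give a proper self-stress.

Since $\ip{x_N}o=\ip co+\tau^2$, we may replace the parameter $\tau>0$ by the length of $x_No$. This gives the families $G_\omega(L)$, with (1) and (2). By Lemma~\ref{spirals}(3), the numbers $\ip{x_N}{o_a}$ are dense in $\ip c{o_a}+\tau^2I_0$. This interval varies continuously with $L$, so (3) holds once $U$ is small enough.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{three} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{three}]
Take $\Gamma$ and $C$ from Proposition~\ref{prop}, then $\delta$ and $\varepsilon_1$ from Lemma~\ref{subdivision}, and then $U$ and $I$ from Proposition~\ref{prop}. By Lemma~\ref{work}, all partial derivatives of each $\ell_\omega$ are nonpositive.

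Choose $\varepsilon_0<\varepsilon_1$ so small that, for $0<\varepsilon\leq\varepsilon_0$, every translate of $2\varepsilon(\bZ^{\mathcal E}\times\bZ)$ meets $U\times I$. Fix such an $\varepsilon$. There are positive integers $k=(k_e)_{e\in\mathcal E}$ and $k_*$, with the parities required by Lemma~\ref{subdivision}, such that $(k\varepsilon,k_*\varepsilon)\in U\times I$. The functions
\[
h_\omega(\varepsilon'):=k_*\varepsilon'-\ell_\omega(k\varepsilon')
\]
are defined on a common neighbourhood of $\varepsilon$, and $h_\omega'\geq1$ there. By Proposition~\ref{prop}(3), we can make $|h_\omega(\varepsilon)|$ arbitrarily small. So there are zeros $\varepsilon'$ of these functions arbitrarily close to $\varepsilon$. For each such zero, Lemma~\ref{subdivision} applies to $G_\omega(k\varepsilon')$ and gives $\pi-\varepsilon'\in\Sigma(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
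We use the pyramid construction; compare \cite{Lov83,Kat89,MW26}. Let $P\subset\bS^n$ be stationary with weights $w$ and diameter $\arccos(-\beta)$, where $0<\beta<1$. Put $w_x:=\sum_yw_{xy}$. Then $\sum_yw_{xy}y=-\beta w_xx$, and summing over $x$ gives $\sum_xw_xx=0$.

Let $e$ be a unit vector orthogonal to $\bR^{n+1}$, and put
\[
\beta':=\frac\beta{1+\beta},\qquad x':=\sqrt{1-\beta'^2}\,x-\beta'e.
\]
The set $\{e\}\cup\{x'\mid x\in P\}\subset\bS^{n+1}$ has diameter $\arccos(-\beta')$. We have $\sum_yw_{xy}y'=-\beta w_x(x'+e)$. So this set is stationary, with weights $w_{xy}$ on $x'y'$ and $\beta w_x$ on $x'e$.

The induced map on diameters is continuous and strictly increasing, extends to $\pi$, and sends $\zeta_j$ to $\zeta_{j+1}$. Apply it $k$ times to the interval of Theorem~\ref{three}, and use $\Sigma(3+k)\subset\Sigma(m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
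We recall why $\Sigma(n)$ is countable. Fix the number of points and the support of the weights. The stationary sets, together with their weights, then form a semialgebraic set. By the computation in Lemma~\ref{work}, the diameter is constant along smooth paths in this set, so it takes finitely many values.

By Theorem~\ref{main}, every $\Sigma(m)^{(\nu)}$ contains an interval with right endpoint $\zeta_{m-3}$. Both statements follow.
\end{proof}

\section{Further discussions}

Call a compact set $K\subset\bS^m$ of diameter $\alpha$ \emph{stationary} if there is a symmetric probability measure $\mu$ on the pairs of points of $K$ at distance $\alpha$ such that
\[
\int f(x)\,(y-\cos\alpha\cdot x)\,d\mu(x,y)=0
\]
for every continuous function $f$. For finite sets, this is the earlier definition. The analogue of Sard's theorem fails for compact sets.

\begin{corollary}
Every $\alpha\in[\pi-\varepsilon_0,\pi)$ is the diameter of a compact stationary subset of $\bS^3$.
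\end{corollary}
\begin{proof}
By Theorem~\ref{three}, there are finite stationary sets whose diameters tend to $\alpha$. Pass to a subsequence along which the sets converge in the Hausdorff metric and the normalized weights converge weakly. All conditions pass to the limit.
\end{proof}

Our construction needs a direction transverse to the planar graph. It does not address \eqref{inclusion} for $m=2$, nor the bound $\zeta_{m-\nu}$ for $\nu=1,2$. We have also not estimated $\varepsilon_0$.

\begin{question}
What is the least $\alpha$ such that $\Sigma(3)$ is dense in $[\alpha,\pi]$?
\end{question}

A stationary set need not change the topology of the Vietoris--Rips filtration. Most points of our sets have only two neighbours of positive weight, and we make no claim that their diameters are topological transitions.

\begin{question}
Are the scales at which the Vietoris--Rips complex of $\bS^3$ changes its homotopy type dense in an interval?
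\end{question}

\end{document}
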